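# A short proof that a Hilbertian operator space can fail the operator approximation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Arias's theorem that an $\ell_2$-sum of row Hilbert spaces has a subspace without the operator approximation property. It uses one explicit partition of the integers and one estimate for the norm of a row matrix.

*Mathematics Subject Classification.* Primary 46B28; Secondary 46L07.

## Introduction and Preliminaries

Grothendieck [G] asked whether the identity of every Banach space is a limit of finite rank operators, uniformly on compact sets. Enflo [E] showed that it is not, and Szankowski [S] found explicit counterexamples inside $\ell_p$ for $1\le p<2$. Hilbert spaces do have this approximation property. Arias [A] proved that they can nevertheless fail its operator space analogue, by placing Szankowski's vectors in an $\ell_2$-sum of row spaces. Later Oikhberg and Ricard [OR] built a different Hilbertian operator space, with very few completely bounded maps, all of whose infinite dimensional subspaces fail that property (see also [O]).

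We reprove Arias's theorem for the same vectors. The proof in [A] quotes Szankowski's combinatorial lemma, which supplies two families of partitions compatible with nine index maps. The first family defines the row blocks. Each set of the second is scattered among the blocks, while each of its nine images lies in a single block. The argument is completed by Pisier's description of the completely bounded maps from $R_n$ to $OH_n$ [P1], and by the tensor product characterization of the approximation property in [ER].

Our simplification is to exchange the two roles. We sum over the row blocks themselves, and require the associated vectors to be scattered. The second family of partitions and the nine maps then disappear, and the remaining partition can be read off from binary digits. On the analytic side, only norms of row matrices are needed, so $OH$, Schatten classes and operator space duality disappear as well. The method of averaged traces is Enflo's. The vectors and the identity (3) below are Szankowski's, and so is the idea of treating a dyadic interval as a product, with different factors assigned to different residues modulo 4 (see [S] and [LT, Section 1.g]).

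Our reference for operator spaces is [P3]. Write $K$ for the compact operators on $\ell_2$ and $E_{kl}$ for the matrix units. Following Effros and Ruan [ER], an operator space $V$ has the *operator approximation property* (OAP) if, for each $u\in K\otimes_{\min}V$, the norm $\|u-(I\otimes T)u\|$ can be made arbitrarily small by a bounded finite rank operator $T$ on $V$. Such operators are completely bounded.

A finite row $[x_j]$ with entries in $V\subset B(H)$ has norm $\|\sum_j x_jx_j^*\|^{1/2}$. Hence

$$
\big\|[x_j]\big\|\le\Big(\sum_j\|x_j\|^2\Big)^{1/2},\quad\text{with equality if $V$ is a row Hilbert space.}\tag{1}
$$

We use Enflo's criterion in the following direct form.

**Enflo's Criterion.** *Let $\beta_0,\beta_1,\dots$ be linear functionals on $CB(V,V)$ such that*

(i) *$\beta_n(I)=1$ for all $n$;*

(ii) *$\beta_n(T)\to0$ for every finite rank $T$;*

(iii) *for some $u\in K\otimes_{\min}V$ and $C>0$, we have $|\beta_n(S)|\le C\|(I\otimes S)u\|$ for all $n$ and all $S\in CB(V,V)$.*

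*Then $V$ fails the OAP.*

To see this, note that every finite rank $T$ satisfies $1=\lim_n|\beta_n(I-T)|\le C\|u-(I\otimes T)u\|$.

## The Construction

For $n\ge0$ put $\sigma_n=\{j\in\mathbb N:2^n\le j<2^{n+1}\}$. Suppose that each $\sigma_n$ is given a partition $\Delta_n$, and call the members of these partitions *blocks*. For a block $B$, let $R_B$ be the span of the unit vectors $e_j$, $j\in B$, with the row structure. Let $X_\infty$ and $X_1$ be the $\ell_\infty$-sum and the $\ell_1$-sum of the operator spaces $R_B$. Their $\ell_2$-sum, in the sense of [P2], is

$$
X=(X_\infty,X_1)_{1/2},\qquad\text{that is,}\qquad M_m(X)=\big(M_m(X_\infty),M_m(X_1)\big)_{1/2}\quad(m\ge1).
$$

As a Banach space, $X$ is $\ell_2$ with orthonormal basis $(e_j)$ and coordinate functionals $(e_j^*)$. We need two immediate consequences of the definition. First, each coordinate projection $P_B:X\to R_B$ is completely contractive, since it is so on $X_\infty$ and on $X_1$. Second, a matrix $x$ with finitely supported entries satisfies the interpolation inequality

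$$
\|x\|_{M_m(X)}\le\|x\|_{M_m(X_\infty)}^{1/2}\,\|x\|_{M_m(X_1)}^{1/2}.\tag{2}
$$

As in [A], $Z\subset X$ is the closed span of Szankowski's vectors

$$
z_i=e_{2i}-e_{2i+1}+e_{4i}+e_{4i+1}+e_{4i+2}+e_{4i+3},\qquad i\ge1.
$$

**Theorem 1 (Arias).** *The partitions $\Delta_n$ can be chosen so that $Z$, which is isometric to a Hilbert space, fails the OAP.*

The $z_i$ are orthogonal. Indeed, for $i<k$ the supports of $z_i$ and $z_k$ meet only if $k\in\{2i,2i+1\}$. They then meet in $\{2k,2k+1\}$, where the two vectors have coordinates $(1,1)$ and $(1,-1)$. Let $z_i^*=\frac16\langle\,\cdot\,,z_i\rangle$ be the biorthogonal functionals, which have norm less than one. We apply the criterion to

$$
\beta_n(S)=2^{-n}\sum_{i\in\sigma_n}z_i^*(Sz_i),\qquad S\in CB(Z,Z),\quad n\ge0.
$$

### Condition (i)

This holds because $\sigma_n$ has $2^n$ elements.

### Condition (ii)

The sequence $(z_i)$ is bounded and orthogonal, hence weakly null. If $T$ has finite rank, then $\|Tz_i\|\to0$, and so $\beta_n(T)\to0$.

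### Condition (iii)

For $j\ge4$, write $k=\lfloor j/2\rfloor$ and $i=\lfloor j/4\rfloor$. The basis vector $e_j$ occurs only in $z_i$ and $z_k$, and therefore

$$
e_j^*=z_i^*+(-1)^jz_k^*\quad\text{on }Z.
$$

Define

$$
y_j=z_i-(-1)^jz_k\in Z,\qquad\text{so that}\qquad e_j^*(y_j)=0.
$$

When we add the terms with $j=2k$ and $j=2k+1$, the mixed products cancel:

$$
e_{2k}^*(Sy_{2k})+e_{2k+1}^*(Sy_{2k+1})=2z_i^*(Sz_i)-2z_k^*(Sz_k).
$$

As $k$ runs over $\sigma_{n-1}$, the index $i=\lfloor k/2\rfloor$ runs twice over $\sigma_{n-2}$. Thus

$$
\beta_{n-2}(S)-\beta_{n-1}(S)=2^{-n}\sum_{j\in\sigma_n}e_j^*(Sy_j),\qquad n\ge2.\tag{3}
$$

We now choose the partitions. Put $m_n=2^{n/8-2}$.

**Lemma 2.** *There are partitions $\Delta_n$ of $\sigma_n$ such that, for every $n\ge2$ and $B\in\Delta_n$,*

(a) *$|B|\ge m_n$;*

(b) *if $j,j'\in B$ are distinct, no block meets both the support of $y_j$ and the support of $y_{j'}$.*

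**Proof.** Write $j\in\sigma_n$ in base two as $1j_1j_2\cdots j_n$, with the digit $j_p$ in position $p$. The *type* of $j$ is

$$
t(j)=(j\bmod4)+4\,(n\bmod2)\in\{0,1,\dots,7\}.
$$

It records the last two digits of $j$ and the parity of $n$. Call a position $p$ *free for $j$* if $1\le p\le n-2$ and $p\equiv t(j)\pmod 8$.

*The block of $j$ is the set of integers obtained from $j$ by altering its digits in free positions arbitrarily.*

Such alterations preserve $n$ and the type, hence also the set of free positions. So the blocks partition $\sigma_n$. There are at least $\lfloor(n-2)/8\rfloor\ge n/8-2$ free positions, which gives (a).

For (b), write $j$ as the binary word $wab$, where $a,b$ are its last two digits. Then $y_j=z_w\pm z_{wa}$ and $e_j^*(y_j)=0$. So every $l$ in the support of $y_j$ has the form $ws$, where $s$ is a word of length 1, 2 or 3 and $s\ne ab$. It follows that $t(l)\ne t(j)$: if $s$ has length 2 the last two digits differ, and otherwise the lengths have different parity.

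Let $j'=w'ab$ be another element of $B$. The words $w$ and $w'$ differ in some position $p\equiv t(j)\pmod 8$. Every $l'$ in the support of $y_{j'}$ begins with $w'$, so it differs from $l$ in position $p$. This position is not free for $l$, because $t(l)\ne t(j)$. Hence $l$ and $l'$ lie in different blocks. ∎

Fix these partitions. For $B\in\Delta_n$ with $n\ge2$, consider the row

$$
u_B=[y_j]_{j\in B}=\sum_{j\in B}E_{\min B,\,j}\otimes y_j\in K\otimes Z.
$$

**Lemma 3.** *For every such $B$ and every $S\in CB(Z,Z)$,*

$$
\|u_B\|\le12\,|B|^{1/4}\qquad\text{and}\qquad\Big|\sum_{j\in B}e_j^*(Sy_j)\Big|\le|B|^{1/2}\,\|(I\otimes S)u_B\|.
$$

The gap between the exponents $1/4$ and $1/2$ yields condition (iii). Take

$$
u=E_{11}\otimes z_1+\sum_{n\ge2}\ \sum_{B\in\Delta_n}|B|^{-1/3}\,u_B.
$$

The summands occupy mutually orthogonal diagonal corners. The one indexed by $B\in\Delta_n$ has norm at most $12|B|^{-1/12}\le12m_n^{-1/12}$, which tends to zero. So the series converges in $K\otimes_{\min}Z$.

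Let $S\in CB(Z,Z)$ and put $\delta=\|(I\otimes S)u\|$. Compressing to the corners gives

$$
|\beta_0(S)|\le\|Sz_1\|\le\delta\qquad\text{and}\qquad\|(I\otimes S)u_B\|\le|B|^{1/3}\delta.
$$

By (3), Lemma 3 and Lemma 2(a), for $n\ge2$,

$$
|\beta_{n-2}(S)-\beta_{n-1}(S)|\le2^{-n}\sum_{B\in\Delta_n}|B|^{5/6}\,\delta\le m_n^{-1/6}\,\delta\cdot2^{-n}\sum_{B\in\Delta_n}|B|=m_n^{-1/6}\,\delta.
$$

Summing these differences, we obtain (iii) with $C=1+\sum_{n\ge2}m_n^{-1/6}<\infty$. Theorem 1 is therefore reduced to Lemma 3.

**Proof of Lemma 3.** Each $y_j$ is a sum of twelve signed basis vectors, so it has norm at most 12 in both $X_1$ and $X_\infty$. By (1), the row $u_B$ has norm at most $12|B|^{1/2}$ over $X_1$. Over $X_\infty$ its norm is

$$
\sup_{B'}\big\|[P_{B'}y_j]_{j\in B}\big\|,
$$

where $B'$ runs over all blocks. By Lemma 2(b), each of these rows has at most one nonzero entry, so the supremum is at most 12. Now (2) gives $\|u_B\|\le12|B|^{1/4}$.

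For the second estimate we use, in turn, the Cauchy–Schwarz inequality, the equality case of (1) in $R_B$, and the complete contractivity of $P_B$:

$$
\begin{aligned}
\Big|\sum_{j\in B}e_j^*(Sy_j)\Big|
&\le|B|^{1/2}\Big(\sum_{j\in B}\|P_BSy_j\|^2\Big)^{1/2}\\
&=|B|^{1/2}\,\big\|[P_BSy_j]_{j\in B}\big\|
\le|B|^{1/2}\,\|(I\otimes S)u_B\|.
\end{aligned}
$$

This proves Lemma 3, and with it Theorem 1. ∎

**Remark.** If one wants only some Hilbertian operator space without the OAP, interpolation can be avoided too. Keep the blocks of Lemma 2, and represent $x\in\ell_2$ by the compact operator

$$
(x\text{ as a column})\ \oplus\ \bigoplus_B\,(P_Bx\text{ as a row}),
$$

whose norm is $\|x\|_2$. The maps $P_B$ into $R_B$ are still completely contractive. In the first summand $u_B$ is a matrix with disjointly supported columns $y_j$, and the other summands were estimated above. Hence $\|u_B\|\le12$, and Lemma 3 remains true. The same proof then shows that the image of $Z$, a subspace of the compact operators isometric to $\ell_2$, fails the OAP.
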